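\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\s{\sigma}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\bj{{\bf j}}
\def\bn{{\bf n}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\dnm}[2][m]{D_{n,#1}^{(\delta\geq #2)}}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}
\title{Packing Hamilton cycles in random digraphs with a minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\dnm{r}$ be a uniformly random digraph with $n$ vertices, $m$ edges and all in- and out-degrees at least $r$. For fixed $k\ge2$ we prove that w.h.p.\ $\dnm{k+1}$ has $k$ edge-disjoint Hamilton cycles, for every feasible $m$. The same holds for $k=1$ when $m\ge(2+\e)n$, and the constant 2 is best possible. For every fixed $k\ge1$ we also find the limiting probability that $\dnm{k}$ has $k$ edge-disjoint Hamilton cycles. The threshold is $m=\frac{n}{k+1}(\log n+k(k+1)\log\log n)$.
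\end{abstract}

\section{Introduction}
Frieze \cite{F1} showed that the random digraph $D_{n,m}$ with $n$ vertices and $m$ edges becomes Hamiltonian at $m\approx n\log n$, when the last vertex of in- or out-degree zero disappears. Fewer edges are needed once such vertices are forbidden. Let $\dnm{r}$ be uniform among the digraphs on $[n]$ with $m$ edges, no loops or parallel edges, and all in- and out-degrees at least $r$. Cooper and Frieze \cite{CF1} found the limiting probability that $\dnm1$ is Hamiltonian, the threshold being $\frac n2(\log n+2\log\log n)$. They raised two further problems: to find $k$ edge-disjoint Hamilton cycles in $\dnm{k}$, and to treat minimum degree at least two with $m=O(n)$. In \cite{CF2} they proved that w.h.p.\ $\dnm{k+1}$ has $k$ edge-disjoint Hamilton cycles if $m/n$ is a sufficiently large constant, depending on $k$.

We obtain the optimal constant in the second problem, and the limit law in the first.

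\begin{theorem}\label{th1}
Fix $k\ge1$ and $\e>0$, and let $m\le n(n-1)$. Suppose that
\[
m\ge (k+1)n\ \text{ if }k\ge2,\qquad m\ge(2+\e)n\ \text{ if }k=1.
\]
Then w.h.p.\ $\dnm{k+1}$ has $k$ edge-disjoint Hamilton cycles.
\end{theorem}

For $k\ge2$ this covers every $m$ for which the model exists. For $k=1$ some restriction is necessary: w.h.p.\ $\dnm2$ is not Hamiltonian if $m\le 2n+4\log n$ (see Section \ref{conc}).

\begin{theorem}\label{th2}
Fix $k\ge1$, let $kn<m\le n(n-1)$, and write
\[
m=\frac n{k+1}\bigl(\log n+k(k+1)\log\log n+c_n\bigr),\qquad
\lambda_k=\frac{2}{(k+1)!\,((k-1)!)^{k+1}(k+1)^{k(k+1)}}.
\]
Then
\begin{equation}\label{law}
\lim_{n\to\infty}\Pr\bigl(\dnm{k}\text{ has $k$ edge-disjoint Hamilton cycles}\bigr)=
\begin{cases}0&c_n\to-\infty,\\ e^{-\lambda_ke^{-c}}&c_n\to c,\\ 1&c_n\to\infty.\end{cases}
\end{equation}
\end{theorem}

The obstruction behind \eqref{law} is a vertex with $k+1$ in-neighbours of out-degree $k$, or with $k+1$ out-neighbours of in-degree $k$. The case $k=1$ is the main result of \cite{CF1}. (Here $\lambda_1=1/4$, as in the abstract of \cite{CF1}. The constant $1/8$ in Theorem 1 there accounts for one of the two orientations.) Together, our theorems show that for $r\ge3$ and $m>rn$ below the threshold, the maximum number of edge-disjoint Hamilton cycles in $\dnm r$ is w.h.p.\ exactly $r-1$.

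\subsection{Previous work}
The closest results are those of \cite{CF1,CF2}. Both papers find cycle covers, remove their short cycles and patch the rest together, using a separate set of edges for each task. This requires a large average degree. Among other sparse models, Cooper, Frieze and Molloy \cite{CFM} proved that random $r$-regular digraphs are Hamiltonian w.h.p.\ for $r\ge3$. Ferber and Mond \cite{FM} found optimal packings of Hamilton cycles in $D_{n,p}$ for $p\ge\log^{15}n/n$.

Cycle covers correspond to perfect matchings in bipartite graphs. These were studied under a minimum degree condition by Frieze and Pittel \cite{FP} and by Frieze \cite{F2}. Anastos \cite{A} treated $k$-factors in non-bipartite random graphs of minimum degree $k+1$. We need a robust bipartite version, which we deduce from a formula of Salez \cite{Sal}.

Two further ideas are borrowed. Relabelling one side of the bipartite graph at random is used in \cite{CF1} to bound the number of cycles in a single cycle cover. Conditioning on short cycles in a second moment argument is due to Robinson and Wormald \cite{RW}.

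\section{Proof of Theorems \ref{th1} and \ref{th2}}
Phase 0 restates the problem in terms of a bipartite graph and an independent random permutation $\pi$. Phase 1 finds $k$ edge-disjoint perfect matchings in the graph. Phase 2 produces polynomially many such $k$-tuples, far apart from each other and of prescribed sign. Phase 3 shows that $\pi$ turns one of the tuples into $k$ Hamilton cycles. No cycles are patched. Instead we use the following theorem, proved in Appendix C.

\begin{theorem}\label{th3}
Fix $q\ge1$ and $\rho<1$. Let $\s_1,\dots,\s_q$ be permutations of $[n]$ of the same sign, any two of which agree in at most $\rho n$ points. For $\emptyset\ne I\subseteq[q]$ let $\rho_In$ be the number of points at which all $\s_i$, $i\in I$, agree. If $\pi$ is a uniformly random permutation of $[n]$ then, uniformly in $\s_1,\dots,\s_q$,
\[
\Pr(\pi\s_1,\dots,\pi\s_q\text{ are all $n$-cycles})\sim\frac{2^{q-1}}{n^q}\prod_{|I|\ge2}(1-\rho_I)^{(-1)^{|I|-1}}.
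\]
\end{theorem}

The case $q=2$ is covered by the classical theory of products of $n$-cycles \cite{St}. Kim and Wormald \cite{KW} proved a related statement for random matchings.

Throughout, $r=k+1$ for Theorem \ref{th1}, $r=k$ for Theorem \ref{th2}, and $d=m/n$. If $m\ge\lfloor2n\log n\rfloor$ then w.h.p.\ $D_{n,m}$ has all in- and out-degrees at least $r$. By monotonicity the theorems for such $m$ follow from the case of equality. Passing to subsequences, we may therefore assume one of the following.
\[
\text{\emph{Sparse case}: } d\to d_0<\infty.\qquad\text{\emph{Dense case}: } d\to\infty\text{ and }d\le2\log n.
\]

We use the sequence model of \cite{AFP,CF1}. Choose the tails of $m$ labelled edges uniformly among the sequences in $[n]^m$ that contain every value at least $r$ times. Choose the heads independently in the same way, and call the resulting multi-digraph $D$. Conditioned on being \emph{simple} (no loops or parallel edges), $D$ is distributed as $\dnm r$.

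Let $G$ be the bipartite multigraph on $A=\{a_1,\dots,a_n\}$, $B=\{b_1,\dots,b_n\}$ with an edge $a_ib_j$ for each edge $(i,j)$ of $D$. Given its degrees, $G$ is a uniformly random pairing of the half-edges of $A$ with those of $B$. For $S\subseteq A$ and $T\subseteq B$ we write $s=|S|$, $t=|T|$, $\bar S=A\setminus S$, $\bar T=B\setminus T$. We let $e(S,T)$ count the edges between $S$ and $T$, and $\vol(S)$ is the sum of the degrees in $S$. The next three lemmas are proved in Appendix A.

\begin{lemma}\label{dom}
\begin{enumerate}[(a)]
\item The probability that $j$ specified edges all have their $A$-end in $S$ is at most $(s/n)^j$, and similarly for $B$.
\item For $\lambda,\theta\ge0$,
$\ \E\bigl(\lambda^{e(S,T)}\theta^{e(S,\bar T)}\bigr)\le\exp\{ds(\lambda t/n+\theta(1-t/n)-1)\}$.
\end{enumerate}
\end{lemma}

In the sparse case let $Z$ be the truncated Poisson variable with $\Pr(Z=j)\propto z^j/j!$ for $j\ge r$, where $z$ is chosen so that $\E Z=d_0$. If $d_0=r$ we take $z=0$ and $Z=r$.

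\begin{lemma}\label{deg}
W.h.p.\ $G$ has maximum degree at most $\log^2n$. Moreover, on each side of $G$:
\begin{enumerate}[(a)]
\item In the sparse case $\frac1n\sum_vf(\deg v)\to\E f(Z)$ in probability, for each fixed $f$ with $f(j)=O(2^j)$. Also $\Pr(D\text{ is simple})=\Omega(1)$.
\item In the dense case with $r=k$ and $d\le(1+o(1))\frac{\log n}{k+1}$, w.h.p.\ there are $(1+o(1))nd^ke^{-d}/k!$ vertices of degree $k$, all but $o(n)$ vertices have degree $(1+o(1))d$, and $\sum_v\binom{\deg v}{k+1}\sim nd^{k+1}/(k+1)!$.
\end{enumerate}
\end{lemma}

Let $G^*$ be obtained from $G$ by merging parallel edges. Let $D^*$ be obtained from $D$ by merging parallel edges and deleting loops.

\begin{lemma}\label{erase}
In the dense case:
\begin{enumerate}[(a)]
\item W.h.p.\ no three edges of $G$ are parallel, and every vertex that lies on parallel edges has degree greater than $r$ in $G^*$.
\item There is a coupling in which, w.h.p., $\dnm r$ arises from $D^*$ by adding at most $d^3$ uniformly random new edges.
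\end{enumerate}
\end{lemma}

\subsection{Phase 0. Relabelling}
Put $\G=G$ in the sparse case and $\G=G^*$ in the dense case. We identify a perfect matching $\{a_ib_{\s(i)}\}$ with the permutation $\s$, so that it has a sign. A \emph{packing} is an ordered $k$-tuple of edge-disjoint perfect matchings. By K\"onig's theorem every $k$-factor of $\G$ splits into a packing.

For a permutation $\pi$ of $[n]$, let $\pi G$ be the multi-digraph with an edge $(i,\pi(j))$ for each edge $a_ib_j$ of $G$. Take $\pi$ uniformly random and independent of $G$. The law of the heads is invariant under relabelling, so $\pi G$ is distributed as $D$. Call a packing $(\s_1,\dots,\s_k)$ \emph{Hamiltonian} if every $\pi\s_i$ is an $n$-cycle. If $\G$ is simple then a Hamiltonian packing of $\G$ gives $k$ Hamilton cycles of $\pi G$, no two of which use the same ordered pair. Conversely, $k$ edge-disjoint Hamilton cycles in a digraph give a $k$-factor in its bipartite graph.

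\subsection{Phase 1. A $k$-factor}
For $W=S\cup T$ define, with edges counted in $\G$,
\[
\Phi(W)=e(S,\bar T)+kt-ks.
\]
By the max-flow min-cut theorem, $\G$ has a $k$-factor if and only if it has no \emph{violator}, that is, no $W$ with $\Phi(W)<0$. The value of $\Phi$ is unchanged if we complement $W$ and exchange the roles of $A$ and $B$. By symmetry it is therefore enough to exclude violators with $|W|\le n$.

Suppose that $\G$ has minimum degree at least $k$. In an inclusion-minimal violator:
\begin{enumerate}[(i)]
\item $s>t\ge1$ and $\G[W]$ is connected;
\item each vertex of $S$ has at most $k-1$ edges to $\bar T$;
\item each vertex of $T$ has at least $k+1$ edges to $S$.
\end{enumerate}
For (i), note that $\Phi$ is additive over the components of $\G[W]$. If (ii) or (iii) failed at a vertex then removing that vertex would not increase $\Phi$.

Large sets in the sparse case are handled by the next lemma, proved in Appendix B.

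\begin{lemma}\label{large}
In the sparse case of Theorem \ref{th1}, for every $\alpha>0$ there is $\eta>0$ such that w.h.p.\ $\Phi(W)\ge\eta n$ for all $W$ with $\alpha n\le|W|\le(2-\alpha)n$.
\end{lemma}

When $r=k$, an \emph{obstruction} is a vertex of $G$ joined by at least $k+1$ edges to vertices of degree $k$. If $b\in B$ is an obstruction, let $S$ consist of the other ends of $k+1$ of these edges. Then $S\cup\{b\}$ is a violator in $G$ and in every spanning subgraph of $G$.

\begin{lemma}\label{factor}
\begin{enumerate}[(a)]
\item Under the hypotheses of Theorem \ref{th1}, w.h.p.\ $\G$ has a $k$-factor.
\item If $r=k$ and $d\ge(1-o(1))\frac{\log n}{k+1}$, then w.h.p.\ $\G$ has a $k$-factor or $G$ has an obstruction.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a minimal violator. In the sparse case Lemma \ref{large} lets us assume that $|W|\le\alpha n$, for a small constant $\alpha$ of our choice.

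\medskip\noindent{\bf Case 1: sparse, $k\ge2$.}
By (ii) and (iii), $e(S,T)\ge\max\{2s,3t\}\ge\frac65|W|$. Put $j=\lceil6w/5\rceil$. By Lemma \ref{dom}(a), the probability that such a set exists is at most
\[
\sum_{w\le\alpha n}\binom{2n}{w}\binom mj\brac{\frac wn}^{2j}\le\sum_{w\le\alpha n}\brac{C\brac{\frac wn}^{1/5}}^w=o(1),
\]
where $C=C(d_0)$ and $\alpha$ is small.

\medskip\noindent{\bf Case 2: sparse, $k=1$.}
Here $z>0$, $e(S,\bar T)=0$ and, by minimality, $t=s-1$. Condition on the degrees. For $0<\xi<1$ put
\[
f=\frac1n\sum_{a\in A}\xi^{\deg a},\qquad g=\frac1n\sum_{b\in B}\sum_{i\ge2}\binom{\deg b}{i}\xi^i.
\]
By Lemma \ref{deg}(a), as $n\to\infty$ and then $\xi\to0$, the quantity $4fg/(\xi^4d^2)$ tends to
\begin{equation}\label{ratio}
\frac4{d_0^2}\,\Pr(Z=2)\,\E\binom Z2=\frac{z^2e^z}{(e^z-1)^2}=\brac{\frac{z/2}{\sinh(z/2)}}^2<1.
\end{equation}
So we can fix $\xi$, and then $\alpha$, such that w.h.p.\ $4fg/(\xi^4(d-2\alpha)^2)$ is at most a constant less than 1. By the Cauchy--Schwarz inequality we can also arrange that $\vol(S)\le\xi^2m/4$ whenever $s\le\alpha n$. The expected number of minimal violators is then at most
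\[
\sum_{s\le\alpha n}\ \sum_{j=2s}^{\xi^2m/4}\frac{(nf)^s}{\xi^js!}\cdot\frac{(ng)^{s-1}}{\xi^j(s-1)!}\cdot\binom mj^{-1}
\le\sum_{s\ge1}\frac{2s}{ng}\brac{\frac{4fg}{\xi^4(d-2\alpha)^2}}^s=O(1/n).
\]
{\bf Explanation:} the first factor bounds the number of $s$-sets $S$ of volume $j$. The partners of their half-edges form a uniformly random $j$-set of half-edges of $B$. By (iii) this set must consist of at least two half-edges at each of $s-1$ vertices, and the second factor bounds the number of such sets. Each term of the inner sum is at most half the one before. For $j=2s$ we used $(2s)!\le s4^ss!(s-1)!$.

\medskip\noindent{\bf Case 3: dense.}
Assume the conclusion of Lemma \ref{erase}(a), and $|W|\le n$, so that $t<n/2$. Let $\iota=1$ if $\G[W]$ is a tree and $\iota=0$ otherwise. In $G$ we have $e(S,T)\ge s+t-\iota$ and $e(S,\bar T)\le2ks$. Use Lemma \ref{dom}(b) with $\theta=1/d$ and $\lambda=\max\{1,n/(dt)\}$. By the Markov inequality, the expected number of such pairs $S,T$ of given sizes is at most
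\begin{equation}\label{dense}
\binom ns\binom nt\lambda^{-(s+t-\iota)}d^{2ks}e^{s(d\lambda t/n+1-d)}\le
\begin{cases}(e^3d^{2k+2}e^{-d/2})^s&t\ge n/d,\\ n^{\iota}(e^4d^{2k+2}e^{-d})^s&t<n/d.\end{cases}
\end{equation}
Here we used $\binom ns\binom nt\le(en/t)^{s+t}$. Summing over $t<s$, we see that w.h.p.\ every minimal violator with $|W|\le n$ is a tree with $t<n/d$.

If $r=k+1$ there is no such tree, since every vertex of $\G[W]$ has degree at least two. If $r=k$, then (iii) gives $s\ge kt+1$ for a tree. Under the hypothesis of (b), the terms of \eqref{dense} with $s\ge k+2$ sum to $o(1)$. This leaves $s=k+1$ and $t=1$. By (ii) all vertices of $S$ then have degree $k$ in $G^*$, and hence in $G$. So the vertex of $T$ is an obstruction.
\end{proof}

\begin{lemma}\label{obs}
Under the hypotheses of Theorem \ref{th2}, the probability that $G$ has no obstruction tends to the right side of \eqref{law}.
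\end{lemma}

\begin{proof}
Condition on degrees that satisfy Lemma \ref{deg}. Let $p$ be the proportion of half-edges of $A$ that lie at vertices of degree $k$. In the setting of Lemma \ref{deg}(b), $pd\sim d^ke^{-d}/(k-1)!$. Put
\[
\mu=\frac n{(k+1)!}\brac{\frac{d^ke^{-d}}{(k-1)!}}^{k+1}.
\]
This decreases in $d$ for $d>k$, and $\mu\sim\lambda_ke^{-c_n}/2$ when $d\sim\log n/(k+1)$.

\medskip\noindent{\bf Case 1: $c_n\to-\infty$.}
Let $\cO_b$ be the event that $b\in B$ is an obstruction. The half-edges of $B$ that are paired with vertices of degree $k$ form a sample without replacement. By negative association \cite{JP}, the probability that no $\cO_b$ occurs is at most $\prod_b(1-\Pr(\cO_b))$.

If $d\to k$ then $p\to1$. Since $m>kn$, some $b$ has degree greater than $k$, and for this vertex $\Pr(\cO_b)\to1$. If $d\to d_0>k$ then $\sum_b\Pr(\cO_b)=\Omega(n)$. If $d\to\infty$ then $pd\to0$ and $pm\to\infty$, so $\Pr(\cO_b)\sim(pd)^{k+1}/(k+1)!$ when $\deg b\sim d$. Thus $\sum_b\Pr(\cO_b)\ge(1-o(1))\mu\to\infty$. In each case the product tends to zero.

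\medskip\noindent{\bf Case 2: $c_n\to c$ or $c_n\to\infty$.}
Pass to a subsequence on which $d/\log n$ converges. If the limit exceeds $1/(k+1)$ then \eqref{dense} also excludes $s=k+1$. So w.h.p.\ there is no violator, and hence no obstruction.

Otherwise, call a star with $k+1$ leaves, all of degree $k$ in $G$, a \emph{claw}. By Lemma \ref{erase}(a), w.h.p.\ every obstruction is the centre of a claw. The expected number of claws centred in $B$ is asymptotic to $\sum_b\binom{\deg b}{k+1}p^{k+1}\sim\mu$, and likewise for $A$. This settles $c_n\to\infty$.

If $c_n\to c$, the expected number of ordered $j$-tuples of vertex-disjoint claws is asymptotic to $(2\mu)^j$ in the same way. Consider a connected union of at least two and at most $j$ claws, with $v$ vertices, $f$ edges and $u$ vertices of degree $k$ in $G$. Its expected number of copies is at most $n^{v-f-u/(k+1)+o(1)}$. This is $o(1)$, because either $f\ge v$ or $u\ge k+2$. By the method of moments, the number of claws is asymptotically Poisson with mean $\lambda_ke^{-c}$.
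\end{proof}

\subsection{Phase 2. Many packings of each sign}
A family of packings is \emph{$\rho$-spread} if any two matchings from different members have at most $\rho n$ edges in common. A graph is \emph{$\rho$-rich} if, for each sign, it has a $\rho$-spread family of $n^{k+1}$ packings all of whose matchings have that sign.

\begin{lemma}\label{richdense}
Fix $\rho>0$. In the dense case, w.h.p.\ $\G$ either has no $k$-factor or is $\rho$-rich.
\end{lemma}

\begin{proof}
Let $\gamma=\min\{\rho,1/k\}/10$ and $\ell=\lceil\gamma n\rceil$. Apply Lemma \ref{dom}(b) with $\lambda=1/2$ and $\theta=1$. It shows that w.h.p.\ $e(S,T)\ge\gamma^2m/2$ in $G$ whenever $s=t=\ell$. Fix a packing $(M_1,\dots,M_k)$ of $\G$. Then $\G$ has at least $\gamma^2m/4-kn\gg n$ other edges between any such $S$ and $T$.

We build the family one member at a time. Independently place each edge outside the packing in at most one of the sets $R_1,\dots,R_k$, choosing each set with probability $\gamma$. With probability $1-e^{-\Omega(n)}$, each $R_i$ joins every such pair $S,T$ and has at most $2\gamma n$ edges of each matching constructed so far. Fix such an outcome.

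Define a digraph on the $n$ edges of $M_i$, with an arc $e\to f$ if $R_i$ joins the $A$-end of $e$ to the $B$-end of $f$. There is an arc from any $\ell$-set to any disjoint $\ell$-set. Following \cite{BKS}, run depth first search until the finished and the unvisited vertices are equally many. No arc goes from the former to the latter, so the stack is a path with more than $n-2\ell$ vertices. There is an arc from the odd-numbered vertices among the last $2\ell$ of this path to the odd-numbered vertices among the first $2\ell$. There is also one to the even-numbered vertices among the first $2\ell$. So we obtain cycles of both parities with at least $n-6\ell$ vertices.

Switching $M_i$ along one of them gives a perfect matching in $M_i\cup R_i$ of the required sign. It shares at most $6\ell+2\gamma n\le\rho n$ edges with each earlier matching. The $k$ new matchings form a packing.
\end{proof}

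\begin{lemma}\label{richsparse}
In the sparse case of Theorem \ref{th1} there is a constant $\rho<1$ with the following property. If $K\ge0$ is fixed and $Q$ is a uniformly random set of $K$ edges, then w.h.p.\ $G-Q$ is $\rho$-rich.
\end{lemma}

\begin{proof}
{\bf Step 1: few edges are forced.}
We show that for every $\gamma>0$ there is $\beta>0$ such that w.h.p.\ the following holds.
\begin{quote}
$(*)$ If $|R|\le\beta n$ and $G-R$ has a $k$-factor, then at most $\gamma n$ edges lie in every $k$-factor of $G-R$.
\end{quote}
Apply Lemma \ref{large} with $\alpha=\gamma/(2k)$, and take $\beta<\eta$. Let $F$ be a $k$-factor of $G-R$. Direct $F$ from $B$ to $A$, and the other edges of $G-R$ from $A$ to $B$. The number of arcs leaving a set $W$ is the value of $\Phi(W)$ in $G-R$. This is positive if $\alpha n\le|W|\le(2-\alpha)n$. Ordering the strong components topologically, we see that one of them misses at most $2\alpha n$ vertices. An edge of $F$ inside this component lies on a directed cycle, and switching along the cycle removes it from $F$. This proves $(*)$.

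\medskip\noindent{\bf Step 2: a spread family.}
Delete the edges of $Q$ one at a time. Lemma \ref{factor} and $(*)$, with $\gamma$ arbitrarily small, show that w.h.p.\ $G-Q$ has a $k$-factor. Now fix $\beta\le1/4$ corresponding to $\gamma=1/4$, and let $\rho=1-\beta/(8d_0)$. We construct a $\rho$-spread family of $n^{k+2}$ packings in $G-Q$, one at a time.

Start with $R=Q$ and perform $\lfloor\beta n/2\rfloor$ rounds. In each round choose a uniformly random edge $e$ of $G$, and add it to $R$ if $G-R-e$ has a $k$-factor. Let $M$ be a matching constructed earlier. By $(*)$, each round adds a new edge of $M$ to $R$ with conditional probability at least $n/(2m)$. So with probability $1-e^{-\Omega(n)}$, every such $M$ ends with at least $\beta n/(8d_0)$ edges in $R$. Any packing in $G-R$ can then be added to the family.

\medskip\noindent{\bf Step 3: signs.}
Fix a sign and two large integers $p,w$. Choose further random $p$-sets of edges $J_1,\dots,J_w$, disjoint from each other and from $Q$. The edge labels are exchangeable, so we may also regard $Q,J_1,\dots,J_w$ as fixed sets of labels. Expose all of $G$ except for the order in which the $B$-ends of each $J_g$ are assigned to its $p$ labels. These $w$ \emph{arrangements} are independent and uniform.

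Say that $g$ is \emph{usable} if, for some arrangement of $J_g$, the graph $G-Q-\bigcup_{g'\ne g}J_{g'}$ has a $\rho$-spread family of $n^{k+2}/2$ packings in which every matching contains at least two edges of $J_g$. This depends only on what we have exposed. To estimate its probability, apply Step 2 to $Q\cup\bigcup_{g'\ne g}J_{g'}$, and only then choose $J_g$ at random. A given packing fails the condition with probability at most $\gamma_p+o(1)$, where
\[
\gamma_p=k\,\Pr(\Bin(p,1/d_0)\le1).
\]
So $g$ is usable with probability at least $1-2\gamma_p-o(1)$. Hence at least $w/2$ indices are usable with probability at least $1-4\gamma_p-o(1)$.

Suppose that $g$ is usable. By the pigeonhole principle, $n^{k+1}$ of the packings have the same vector of signs and distribute the edges of $J_g$ among their $k$ matchings in the same way. For each $i$ such that the $i$th matchings have the wrong sign, exchange the $B$-ends of two edges of $J_g$ in those matchings. This corrects the signs and changes no matching as a set of labels. Thus some arrangement of $J_g$ yields the required family, whatever the other arrangements are. It occurs with probability at least $1/p!$.

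So the family fails to exist with probability at most $4\gamma_p+(1-1/p!)^{w/2}+o(1)$. Let $w\to\infty$ and then $p\to\infty$.
\end{proof}

\subsection{Phase 3. From packings to Hamilton cycles}
Until the end of the proof of Lemma \ref{ham}, $\G$ is a deterministic simple bipartite graph on $A\cup B$ and only $\pi$ is random.

A \emph{circuit} of length $\ell$ is a cyclically ordered list of disjoint edges $a_{i_1}b_{j_1},\dots,a_{i_\ell}b_{j_\ell}$ of $\G$. It is \emph{present} if $\pi(j_u)=i_{u+1}$ for all $u$ modulo $\ell$. The cycles of $\pi\s$ correspond to the present circuits contained in $\s$. A collection of circuits is \emph{separated} if they are edge-disjoint and their union is an induced matching of $\G$.

\begin{claim}\label{sep}
Suppose that $\G$ has maximum degree at most $\log^2n$. Let $\cC$ be a separated, possibly empty, collection of bounded total length. Consider the extensions of $\cC$ by a bounded number of circuits of bounded length that can all be present together with $\cC$, and that prescribe $v$ further values of $\pi$. At most $n^{v-1+o(1)}$ of these extensions are not separated.
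\end{claim}

\begin{proof}
The new circuits involve $v$ new vertices on each side. The subgraph induced by all the vertices involved has no isolated vertex. If $v$ of its components avoid $\cC$, then they are single edges that use up the new vertices, and the extension is separated. Otherwise at most $v-1$ components avoid $\cC$. Each of these can be chosen in at most $n^{1+o(1)}$ ways, and the other components in $n^{o(1)}$ ways.
\end{proof}

\begin{lemma}\label{ham}
Fix $\rho<1$.
\begin{enumerate}[(a)]
\item If $\G$ is $\rho$-rich, then it has no Hamiltonian packing with probability at most $(1-\rho)^{-k^2}-1+o(1)$.
\item Suppose that $\G$ has $m=O(n)$ edges and maximum degree at most $\log^2n$. Suppose also that for every fixed $K\ge0$, $\G-Q$ is $\rho$-rich for all but $o(n^K)$ sets $Q$ of $K$ edges. Then w.h.p.\ $\G$ has a Hamiltonian packing.
\end{enumerate}
\end{lemma}

\begin{proof}
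Condition on the sign of $\pi$ throughout. We only consider matchings $\s$ for which $\pi\s$ has the sign of an $n$-cycle. Fix $L$, with $L=0$ for (a), and let $\cC_\pi$ be the collection of present circuits of length at most $L$.

Fix a separated collection $\cC$ of boundedly many circuits of length at most $L$. Let $\s_1,\dots,\s_q$ be perfect matchings of $\G$ that avoid the edges of $\cC$ and pairwise share at most $\rho n$ edges. Let $\cA$ be the event that all $\pi\s_i$ are $n$-cycles. By Theorem \ref{th3},
\begin{equation}\label{PA}
\Pr(\cA)\sim\brac{\frac2n}^q\exp\Bigl\{\sum_{|I|\ge2}(-1)^{|I|}\sum_{\ell\ge1}\frac{\rho_I^\ell}{\ell}\Bigr\}.
\end{equation}
We show that
\begin{equation}\label{PAC}
\Pr(\cA\mid\cC_\pi=\cC)\sim\brac{\frac2n\,e^{\sum_{\ell\le L}1/\ell}}^q\exp\Bigl\{\sum_{|I|\ge2}(-1)^{|I|}\sum_{\ell>L}\frac{\rho_I^\ell}{\ell}\Bigr\}.
\end{equation}
For $L=0$ this is \eqref{PA}, so assume the hypotheses of (b).

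Suppose that we prescribe a bounded number of values of $\pi$. If this closes a cycle of some $\pi\s_i$, then $\cA$ becomes impossible. Otherwise the probability of $\cA$ changes by a factor $1+o(1)$. Indeed, for a prescribed value $\pi(y)=x$, delete $a_x,b_y$ and in each $\s_i$ join their two partners. This preserves the number of cycles of $\pi\s_i$ and changes each $\rho_I$ by $O(1/n)$. So \eqref{PA} applies to the smaller instance.

Let $\cC^+$ be the event that all circuits of $\cC$ are present, and let $V=|\cC_\pi\setminus\cC|$. Put
\[
\mu=\sum_{\ell\le L}\frac{(m/n)^\ell}{\ell},\qquad\mu'=\sum_{\ell\le L}\frac1\ell\sum_{I\ne\emptyset}(-1)^{|I|-1}\rho_I^\ell.
\]
Up to $o(1)$, $\mu$ is the sum of $n^{-|C|}$ over all circuits $C$ of length at most $L$. By inclusion-exclusion, $\mu'$ is the same sum over the circuits contained in some $\s_i$.

We compute the factorial moments of $V$, given $\cC^+$ and given $\cC^+\cap\cA$. By the last paragraph but one and Bayes' rule, $v$ further prescribed values have probability $O(n^{-v})$ under either conditioning. So by Claim \ref{sep} the extensions that are not separated contribute $o(1)$. A separated extension has probability $(1+o(1))n^{-v}$, except that given $\cA$ it has probability zero if one of its circuits lies in some $\s_i$. Hence the $j$th factorial moments are $\mu^j+o(1)$ and $(\mu-\mu')^j+o(1)$ respectively. By the method of moments,
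\[
\Pr(\cA\mid\cC_\pi=\cC)=\Pr(\cA\mid\cC^+)\,\frac{\Pr(V=0\mid\cC^+\cap\cA)}{\Pr(V=0\mid\cC^+)}\sim\Pr(\cA)\,e^{\mu'}.
\]
This is \eqref{PAC}. The estimate is uniform, since it holds along every sequence of choices.

Now suppose that $\G-E(\cC)$ is $\rho$-rich. Take its family of the appropriate sign, and let $X$ count the Hamiltonian members. Condition on $\cC_\pi=\cC$. The matchings of one packing are disjoint, so \eqref{PAC} with $q=k$ gives $\E X=\Theta(n)$. For two different packings, $\rho_I$ with $|I|\ge2$ can be non-zero only for the $k^2$ pairs that have one matching in each packing. So \eqref{PAC} with $q=2k$ and the Chebyshev inequality give
\begin{equation}\label{cheb}
\Pr(X=0\mid\cC_\pi=\cC)\le\exp\Bigl\{k^2\sum_{\ell>L}\frac{\rho^\ell}{\ell}\Bigr\}-1+o(1).
\end{equation}
With $L=0$ this is (a).

For (b), the total length of $\cC_\pi$ has bounded expectation, so it exceeds $K$ with probability $O_L(1/K)$. By Claim \ref{sep}, the probability that it is at most $K$ and $\cC_\pi$ is not separated is $o(1)$. A separated collection of total length $h\le K$ is present with probability $O(n^{-h})$, and for only $o(n^h)$ of them does $\G-E(\cC)$ fail to be $\rho$-rich. So the failure probability is at most the right side of \eqref{cheb} plus $O_L(1/K)+o(1)$. Let $K\to\infty$ and then $L\to\infty$.
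\end{proof}

We can now finish both proofs. In the sparse case of Theorem \ref{th1}, Lemmas \ref{deg} and \ref{richsparse} and the Markov inequality show that w.h.p.\ $G$ satisfies the hypotheses of Lemma \ref{ham}(b), apart from being simple. So the probability that $\pi G$ is simple but lacks $k$ edge-disjoint Hamilton cycles is $o(1)$. By Lemma \ref{deg}(a), this remains true after conditioning on $\pi G$ being simple. The sparse case of Theorem \ref{th2} follows from Lemma \ref{obs} by the same conditioning.

In the dense case, apply Lemmas \ref{richdense} and \ref{ham}(a) with $\rho$ arbitrarily small. They show that w.h.p., if $G^*$ has a $k$-factor then $D^*$ has $k$ edge-disjoint Hamilton cycles. By Lemma \ref{erase}(b), so does $\dnm r$. With Lemmas \ref{factor} and \ref{obs}, this gives Theorem \ref{th1} and the lower bound in \eqref{law}.

Finally, an obstruction in $G$ gives a violator with at most $k+2$ vertices. The edges added in Lemma \ref{erase}(b) miss it with probability $1-O(d^3/n)$, and then the bipartite graph of $\dnm k$ has no $k$-factor. This gives the upper bound in \eqref{law}. \qed

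\section{Conclusion}\label{conc}
Two cases remain open.

The first is $k=1$ and $m=2n+t$ with $t=o(n)$ in Theorem \ref{th1}. Given the degrees, the expected number of Hamilton cycles in $D$ is $\prod_{v\in A\cup B}\deg v\big/\bigl(n\binom mn\bigr)$. Since $j\le2(3/2)^{j-2}$ for integers $j\ge2$, for $t\le4\log n$ this is at most
\[
\frac{4^n(3/2)^{2t}}{n\binom{2n+t}{n}}=O\bigl(n^{-1/2}(9/8)^t\bigr)=o(1).
\]
By Lemma \ref{deg}(a), w.h.p.\ $\dnm2$ is not Hamiltonian for such $t$. The ratio \eqref{ratio} tends to 1 as $t/n\to0$, so Hall's condition itself becomes critical in this range. A heuristic calculation suggests a transition at $t$ of order $n^{3/4}$, but we have not proved this.

The second is $m=kn$ in Theorem \ref{th2}. For $k\ge3$ this asks for a Hamilton decomposition of a random $k$-regular digraph. Theorem \ref{th1} gives $k-1$ of the cycles. Theorem \ref{th3} applies to all $k$ of them, but our way of prescribing signs needs spare edges.

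\section*{Appendix A: Proofs of Lemmas \ref{dom}, \ref{deg} and \ref{erase}}
\begin{proof}[Proof of Lemma \ref{dom}]
(a) Condition on the $A$-ends of some edges, all of them in $S$. Let $v\in S$ and $w\notin S$. It suffices to show that the next edge is at least as likely to end at $w$ as at $v$. Here $w$ still needs $r$ edges, and $v$ needs $r'$ with $0\le r'\le r$. Fix which of the later edges end in $\{v,w\}$, say $u$ of them, and fix the $A$-ends of the rest. If $u<r+r'-1$ then neither choice can be completed. Otherwise the number of completions after choosing $w$ exceeds the number after choosing $v$ by $\binom u{r-1}-\binom u{r'-1}\ge0$.

(b) Let $\kappa=\lambda t/n+\theta(1-t/n)$ and condition on the $A$-ends. If $\lambda\ge\theta$, write the factor contributed by an edge at $S$ as $\theta+(\lambda-\theta)1_{\{B\text{-end in }T\}}$. Expanding the product and using (a) bounds its expectation by $\kappa^{\vol(S)}$. If $\lambda<\theta$, use $\bar T$ in place of $T$. The same argument on side $A$ gives $\E\kappa^{\vol(S)}\le(1+(\kappa-1)s/n)^m$.
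\end{proof}

\begin{proof}[Proof of Lemma \ref{deg}]
Lemma \ref{dom}(b) gives $\E3^{\deg v}\le e^{2d}$. This bounds the maximum degree, and it reduces the convergence in (a) to bounded $f$. If $d\to r$ then all but $o(n)$ degrees equal $r$.

Otherwise we use the standard representation of the degrees on one side as independent Poisson variables, truncated below at $r$ and with mean $d$, conditioned to sum to $m$ \cite{AFP,CF1}. By the local limit theorem \cite{PW}, the conditioning event has probability $\Omega(m^{-1/2})$. In the setting of (b) the Poisson parameter is $d-o(1)$, and $nd^ke^{-d}\ge n^{1/2-o(1)}$. So for independent variables, truncated above at $\log^2n$, the Chernoff--Hoeffding bounds show that each assertion about degrees fails with probability $n^{-\omega(1)}$.

In the sparse case, condition on the degrees, whose squares w.h.p.\ sum to $O(n)$. The numbers of loops and of pairs of parallel edges are then asymptotically independent Poisson variables with bounded means. This is the usual moment calculation for the configuration model; see, for example, \cite{CF2}. Hence $\Pr(D\text{ is simple})=\Omega(1)$.
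\end{proof}

\begin{proof}[Proof of Lemma \ref{erase}]
By Lemma \ref{dom}(a), the expected numbers of loops, parallel pairs and parallel triples are at most $d$, $d^2$ and $m^3/n^4$. So w.h.p.\ there are no triples, and $D^*$ has at least $m-d^3$ edges.

By Lemma \ref{dom}(b), a given vertex has out-degree at most $2r+2$ with probability $O(e^{-d/2})$. Given this, its out-edges include a loop or a parallel pair with probability $O(1/n)$. So w.h.p.\ every vertex that loses an out-edge has out-degree at least $2r+3$ in $D$, and hence more than $r$ in $D^*$. In-degrees are treated alike. This proves (a), and shows that w.h.p.\ all in- and out-degrees of $D^*$ are at least $r$.

Given a simple digraph with $m'$ edges and all in- and out-degrees at least $r$, the number of choices of $D$ that reduce to it depends only on $m'$. So, conditioned on having these properties, $D^*$ is distributed as $\dnm[m']{r}$.

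Let $m-d^3<m'\le m$, and let $p_j$ be the probability that vertex 1 has out-degree $j$ in $\dnm[m']{r}$. If the out-degree is $j$, there are at least $m'-(r+j+1)n$ edges whose tail can be moved to vertex 1 without leaving the model. The move can be reversed in at most $(j+1)n$ ways. So $p_j=O(p_{j+1}/d)$ for bounded $j\ge r$, and $p_r=O(d^{-4})$.

Hence deleting a random edge from $\dnm[m']{r}$ violates the degree condition with probability $O(d^{-4})$. Given that it does not, the result is distributed as $\dnm[m'-1]{r}$ together with a uniformly random non-edge. Over at most $d^3$ steps the total error is $O(1/d)$, which proves (b).
\end{proof}

\section*{Appendix B: Proof of Lemma \ref{large}}
Let $\partial(W)=e(S,\bar T)+e(\bar S,T)$. We first show that $\partial(W)$ is of order $n$. We then compare $\Phi$ with $\partial$ by perturbing $G$.

\medskip\noindent{\bf Step 1: expansion.}
We claim that there is $\gamma>0$ such that w.h.p.\ $\partial(W)\ge\gamma n$ whenever $\alpha n\le|W|\le(2-\alpha)n$. Condition on the degrees. They are all at least 2, and since $d_0>2$ a positive proportion on each side are at least 3.

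Suppose that $\partial(W)<\gamma n$, with $\gamma\le\alpha$. Then $\vol(S)$ and $\vol(T)$ differ by less than $\gamma n$, and both lie in $[\alpha n/2,\,m-\alpha n/2]$. For $um$ in this range and some $\beta>0$ that does not depend on $\gamma$,
\[
\sum_Su^{\vol(S)/2}(1-u)^{(m-\vol(S))/2}=\prod_{a\in A}\brac{u^{\deg a/2}+(1-u)^{\deg a/2}}\le e^{-\beta n}.
\]
So at most $e^{-\beta n+m\Ent(u)/2}$ sets $S$ have volume $um$, where $\Ent(u)=-u\log u-(1-u)\log(1-u)$. The same holds for $T$.

For given $S,T$ with $\vol(S)=um$, the probability that $\partial(W)<\gamma n$ is at most $\sum_{i<\gamma n}\binom mi\big/\binom m{um}$. Also $\binom m{um}\ge e^{m\Ent(u)}/(m+1)$. The union bound is therefore $\exp\{-2\beta n+o_\gamma(1)n\}$, where $o_\gamma(1)\to0$ as $\gamma\to0$. This proves the claim.

\medskip\noindent{\bf Step 2: the formula of Salez.}
Let $\nu_k$ denote the largest number of edges in a subgraph of maximum degree at most $k$. Let $Y$ be a degree distribution with finite positive mean, and let $\Pr(\hat Y=j-1)=j\Pr(Y=j)/\E Y$. Put
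\[
h(u)=\Pr(\Bin(\hat Y,u)<k),\qquad H(u)=\int_0^uh,\qquad\psi(u)=H(u)+H(h(u))-uh(u).
\]
Salez \cite[Theorem 1]{Sal} proved the following. If graphs $G_n$ with $O(|V(G_n)|)$ edges converge in the local weak sense to the unimodular Galton--Watson tree with degree distribution $Y$, then
\begin{equation}\label{salez}
\frac{\nu_k(G_n)}{|V(G_n)|}\to\frac{\E Y}2\,\min_{0\le u\le1}\psi(u).
\end{equation}
We have rewritten his expression by means of the identity
\begin{equation}\label{Hid}
H(u)\,\E Y=\E\min\{k,\Bin(Y,u)\}=k\,\Pr(\Bin(Y,u)>k)+uh(u)\,\E Y.
\end{equation}

From now on $h,H,\psi$ refer to $Y=Z$. Then $\hat Y$ is Poisson with parameter $z$, truncated below at $k$, and so
\[
h(u)=1-\frac{\int_0^ux^{k-1}e^{-zx}\,dx}{\int_0^1x^{k-1}e^{-zx}\,dx}.
\]
This is also correct for $z=0$. We have $h(0)=1$ and $h(1)=0$. By \eqref{Hid}, $\psi(0)=\psi(1)=H(1)=k/d_0$. We claim that
\begin{equation}\label{strict}
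\psi(u)>k/d_0\qquad\text{for }0<u<1.
\end{equation}
Let $g=h\circ h$, so that $\psi'(u)=h'(u)(g(u)-u)$, with $h'<0$ on $(0,1)$. We use the Schwarzian derivative $\mathsf Sh=(h''/h')'-\frac12(h''/h')^2$. Since $k\ge2$ or $z>0$,
\[
\mathsf Sh(u)=-\frac{k-1}{u^2}-\frac12\brac{\frac{k-1}u-z}^2<0.
\]
Hence $\mathsf Sg=(\mathsf Sh\circ h)(h')^2+\mathsf Sh<0$, which says that $(g')^{-1/2}$ is strictly convex on $(0,1)$. Also $g'(0)=g'(1)=h'(0)h'(1)$. This product is $0$ if $k\ge2$, and it equals \eqref{ratio} if $k=1$, so it is less than 1.

It follows that $g(u)-u$, which vanishes at 0 and 1, first decreases, then increases, then decreases. So it is negative up to some point of $(0,1)$ and positive afterwards. Thus $\psi$ strictly increases and then strictly decreases, which gives \eqref{strict}.

\medskip\noindent{\bf Step 3: perturbation.}
Fix a small $\zeta>0$. Form $G_\zeta$ by detaching each half-edge of $G$ from its vertex, independently with probability $\zeta$, and giving it a new vertex of degree one. Given its degrees, $G_\zeta$ is again a uniformly random bipartite pairing, with the same limiting degree distribution on both sides. So it converges locally, in probability, to a unimodular Galton--Watson tree. Its $o(n)$ parallel edges can be ignored. The corresponding functions are
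\[
h_\zeta(u)=\zeta+(1-\zeta)h((1-\zeta)u),\qquad H_\zeta(u)=\zeta u+H((1-\zeta)u).
\]
Uniformly in $u$, we have $\psi_\zeta(u)=\psi(u)+\zeta\phi(u)+O(\zeta^2)$, where
\[
\phi(u)=u(1-h(u))+h(u)(1-g(u))+(g(u)-u)\,\frac{\partial h_\zeta(u)}{\partial\zeta}\Big|_{\zeta=0}.
\]
This function is continuous, and $\phi(0)=\phi(1)=1$. By \eqref{strict}, $\min\psi_\zeta=k/d_0+\zeta-o(\zeta)$ as $\zeta\to0$. Applying \eqref{salez} along almost surely convergent subsequences, we get $\nu_k(G_\zeta)/m\to\min\psi_\zeta$ in probability. As this ratio is bounded, w.h.p.
\begin{equation}\label{low}
\E(\nu_k(G_\zeta)\mid G)\ge kn+\zeta m-o(\zeta)m-o(n).
\end{equation}

On the other hand, for every $W$, $\nu_k(G_\zeta)$ is at most $k|\bar S|+k|T|$ plus the number of edges of $G_\zeta$ with no end in $\bar S\cup T$. An edge of $G$ with $i$ ends in $\bar S\cup T$ is counted with probability $\zeta^i$, and exactly $m-\partial(W)$ edges have $i=1$. Since $k|\bar S|+k|T|+e(S,\bar T)=kn+\Phi(W)$,
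\[
\E(\nu_k(G_\zeta)\mid G)\le kn+\Phi(W)+\zeta(m-\partial(W))+\zeta^2m.
\]
Comparing this with \eqref{low}, we find that w.h.p.\ $\Phi(W)\ge\zeta\partial(W)-o(\zeta)m-o(n)$ for all $W$ simultaneously. By Step 1, the lemma holds with $\eta=\zeta\gamma/2$ once $\zeta$ is small enough. \qed

\section*{Appendix C: Proof of Theorem \ref{th3}}
For a permutation $\tau$ of $[n]$ with $c(\tau)$ cycles, define $e_l(\tau)$ and $\chi_j(\tau)$ by
\[
P_\tau(x)=\prod_{\text{cycles }C}(1-x^{|C|})=\sum_{l=0}^ne_l(\tau)x^l=(1-x)\sum_{j=0}^{n-1}\chi_j(\tau)x^j.
\]
(Up to sign, the $\chi_j$ are the hook characters of the symmetric group.) The definition gives
\begin{equation}\label{chi}
\sum_j\chi_j(\tau)=n\cdot1_{\{c(\tau)=1\}},\qquad\chi_{n-1-j}(\tau)=(-1)^{c(\tau)-1}\chi_j(\tau),\qquad\chi_j=\sum_{l\le j}e_l=-\sum_{l>j}e_l.
\end{equation}
Also $e_l(\tau)=\sum_S(-1)^{c(\tau|_S)}$, summed over the $\tau$-invariant sets $S$ of size $l$.

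For $\bj\in\{0,\dots,n-1\}^q$ let $\Theta(\bj)=\E\prod_i\chi_{j_i}(\pi\s_i)$. The probability we want is $n^{-q}\sum_\bj\Theta(\bj)$. We show that this sum is dominated by the $\bj$ near $2^{q-1}$ of the corners of the cube. Below, $C$ and $\beta$ are positive constants that depend only on $q$ and $\rho$.

\medskip\noindent{\bf Step 1: colourings.}
We have
\begin{equation}\label{expand}
\E\prod_ie_{l_i}(\pi\s_i)=\sum_{S_1,\dots,S_q:\ |S_i|=l_i}\E\prod_i1_{\{\pi\s_iS_i=S_i\}}(-1)^{c(\pi\s_i|_{S_i})}.
\end{equation}
Encode $S_1,\dots,S_q$ by the colouring $\kappa(x)=\{i:x\in S_i\}$, and let $\kappa'(y)=\{i:y\in\s_iS_i\}$. The \emph{profile} of a colouring is $\bn=(n_I)_{I\subseteq[q]}$, where $n_I$ points have colour $I$.

The product of the indicators is 1 exactly when $\kappa\circ\pi=\kappa'$. This requires $\kappa$ and $\kappa'$ to have the same profile, and it then has probability $\prod_In_I!/n!$. That is the reciprocal of the number of colourings with profile $\bn$. So the total contribution of $\bn$ to \eqref{expand} has absolute value at most
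\[
P(\bn)=\Pr(\kappa'\text{ has profile }\bn),\qquad\kappa\text{ uniformly random with profile }\bn.
\]

Suppose that two points $x,x'$ have the same colour $I$, with $|I|$ odd. Replacing $\pi$ by $(x\,x')\pi$ preserves the indicators and changes $c(\pi\s_i|_{S_i})$ by one for exactly the $i\in I$. So such a colouring contributes zero. We therefore need only consider \emph{admissible} profiles, those with $n_I\le1$ whenever $|I|$ is odd. For $n>2^q$, a most frequent colour $I_0$ of an admissible profile has even size. Call $s=n-n_{I_0}$ the \emph{defect}.

\medskip\noindent{\bf Step 2: $P(\bn)\le Ce^{-\beta s}$ for admissible $\bn$.}
Let $\delta>0$ be a small constant.

\smallskip\noindent{\bf Case 1: $s\le\delta n$.}
Replacing each colour $I$ by $I\triangle I_0$ commutes with $\kappa\mapsto\kappa'$ and preserves admissibility. So assume that $I_0=\emptyset$. Place the $s$ non-empty colours $I_1,\dots,I_s$ in turn at random distinct points $x_1,\dots,x_s$. Let $V_u=\{\s_i(x_v):v\le u,\ i\in I_v\}$. The points with $\kappa'\ne\emptyset$ are exactly those of $V_s$, so we need $|V_s|=s$.

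All but at most $q$ of the $I_u$ contain two distinct indices $i,j$. For such a $u$, given the past, the points $\s_i(x_u),\s_j(x_u)$ coincide with probability at most $\rho+O(\delta)$. One of them lies in $V_{u-1}$ with probability $O(\delta)$. So $|V_u|-|V_{u-1}|$ has conditional mean at least $1+(1-\rho)/2$, if $\delta$ is small enough. These increments lie in $[0,q]$, and the Azuma--Hoeffding inequality gives the bound.

\smallskip\noindent{\bf Case 2: $s>\delta n$.}
Regard $p=\bn/n$ as a probability measure on $\{0,1\}^q$. For a partition $\Pi$ of $[q]$, let $p^\Pi$ be the product of the marginals of $p$ on the blocks of $\Pi$. For $y\in[n]$, let $\Pi_y$ be the partition in which $i,j$ share a block when $\s_i^{-1}(y)=\s_j^{-1}(y)$. Then $\kappa'(y)$ has law $p^{\Pi_y}$, up to an error $O(1/n)$.

So the expected profile of $\kappa'$ is $n\sum_\Pi w_\Pi p^\Pi+O(1)$, where $w_\Pi$ is the proportion of $y$ with $\Pi_y=\Pi$. Exchanging the colours of two points changes $\kappa'$ in at most $2q$ places. By the Azuma--Hoeffding inequality for random permutations, it suffices to show that $\|p-\sum_\Pi w_\Pi p^\Pi\|_1$ is bounded away from zero as $n\to\infty$.

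If it is not, then by compactness there are $p$ and $w$ with $p=\sum_\Pi w_\Pi p^\Pi$ and the following properties. The measure $p$ is supported on sets of even size and has no atom larger than $1-\delta$. For all $i\ne j$, the partitions that separate $i$ from $j$ have total weight at least $1-\rho$. By concavity and subadditivity of entropy,
\[
\Ent(p)\ge\sum_\Pi w_\Pi\Ent(p^\Pi)\ge\Ent(p).
\]
Equality in subadditivity forces $p=p^\Pi$ whenever $w_\Pi>0$. Then $p$ also factorises over the common refinement of these partitions, which consists of singletons. But a product measure supported on sets of even size is a point mass. This is a contradiction.

\medskip\noindent{\bf Step 3: decay of $\Theta$.}
Fix $\bj$ and a set $O\subseteq[q]$ of odd size. Using \eqref{chi}, expand $\chi_{j_i}$ as a sum over $l_i>j_i$ if $i\in O$, and over $l_i\le j_i$ otherwise. Consider an admissible profile that contributes. Since $|I_0|$ is even, $I_0\ne O$. If $i\in O\setminus I_0$ then $s\ge l_i\ge j_i+1$. If $i\in I_0\setminus O$ then $s\ge n-l_i\ge n-j_i$.

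At most $2^q(s+1)^{2^q}$ profiles have defect $s$. So Step 2 gives, after adjusting $C$ and $\beta$,
\[
|\Theta(\bj)|\le C\exp\Bigl\{-\beta\min\Bigl(\{j_i+1:i\in O\}\cup\{n-j_i:i\notin O\}\Bigr)\Bigr\}.
\]
Let $U=\{i:j_i\ge n/2\}$. Let $\Delta=\max_i\min\{j_i+1,n-j_i\}$, attained at $i_0$. If $|U|$ is odd, take $O=U$ to get $|\Theta(\bj)|\le Ce^{-\beta n/2}$. If $|U|$ is even, take $O=U\triangle\{i_0\}$ to get $|\Theta(\bj)|\le Ce^{-\beta\Delta}$.

At most $(2\Delta)^q$ vectors $\bj$ have a given value of $\Delta$. So for fixed $J$, the $\bj$ with $|U|$ odd or $\Delta>J$ contribute at most $\e_J+o(1)$ in absolute value, where $\e_J\to0$ as $J\to\infty$.

The remaining $\bj$ form $2^{q-1}$ boxes, one for each even $U$. The $\s_i$ have the same sign, so all the $c(\pi\s_i)$ have the same parity. By \eqref{chi}, reflecting an even number of coordinates therefore leaves $\Theta$ unchanged. Hence
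\begin{equation}\label{corner}
\Bigl|\sum_\bj\Theta(\bj)-2^{q-1}\sum_{\bj\in[0,J)^q}\Theta(\bj)\Bigr|\le\e_J+o(1).
\end{equation}

\medskip\noindent{\bf Step 4: bounded $\bj$.}
Let $\G$ be the simple bipartite graph formed by the union of the $\s_i$. Take variables $x_1,\dots,x_q$ and write $x_I=\prod_{i\in I}x_i$. Then
\[
\prod_iP_{\pi\s_i}(x_i)=\prod_{\text{present circuits }\Lambda}(1+\omega_\Lambda),\qquad
\omega_\Lambda=\sum_{I\ne\emptyset:\ \Lambda\subseteq\s_i\text{ for all }i\in I}(-1)^{|I|}x_I^{|\Lambda|}.
\]
Expand the product and take expectations. A fixed coefficient involves boundedly many circuits of bounded length. By Claim \ref{sep}, the collections that are not separated contribute $o(1)$. There are $(\rho_In)^\ell/\ell+O(n^{\ell-1})$ circuits of length $\ell$ that lie in all $\s_i$, $i\in I$. So, coefficient by coefficient,
\[
\E\prod_iP_{\pi\s_i}(x_i)=\exp\Bigl\{\sum_{I\ne\emptyset}(-1)^{|I|}\sum_{\ell\ge1}\frac{(\rho_Ix_I)^\ell}{\ell}\Bigr\}+o(1)=\prod_{I\ne\emptyset}(1-\rho_Ix_I)^{(-1)^{|I|-1}}+o(1).
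\]
The singletons contribute $\prod_i(1-x_i)$. After dividing by this, we see that for fixed $\bj$, $\Theta(\bj)$ is within $o(1)$ of the coefficient of $\prod_ix_i^{j_i}$ in
\[
\prod_{|I|\ge2}(1-\rho_Ix_I)^{(-1)^{|I|-1}}.
\]
Since $\rho_I\le\rho<1$, this series converges absolutely at $x_1=\dots=x_q=1$, uniformly in the $\rho_I$, and its value there is bounded away from zero. Letting $J\to\infty$ in \eqref{corner} completes the proof. \qed

\end{document}
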